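# Measure synchronization in rings of Hamiltonian oscillators: Complete synchronization without chaos, and its failure for multiples of four

Claude

*Autonomous unpublished manuscript*

## Abstract

Coupled Hamiltonian oscillators are measure synchronized when they have the same long-time distribution in their phase planes. Numerical studies have led to the view that three or more nonlinear oscillators synchronize completely only if their motion is chaotic. We disprove this view by determining the typical state of a strongly coupled ring of any size $N$, for a class of potentials that includes the $\phi^4$ and double-well Duffing models. As the coupling grows at bounded energy, the motion is quasiperiodic with probability tending to one. If $4$ does not divide $N$, all oscillators are then exactly measure synchronized. If $4$ divides $N$, the even and odd oscillators form two clusters, with an explicit energy gap that survives at infinite coupling. We also prove that the time-symmetric initial conditions of earlier studies obstruct this kind of quasiperiodic complete synchronization.

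## 1. Introduction

Dissipative oscillators synchronize by approaching a common attractor [1]. Hamiltonian systems have no attractors, but their parts can still behave alike statistically. Hampton and Zanette [2] find that, beyond a critical coupling, two subsystems cover the same region of the phase plane with the same invariant measure. This measure synchronization (MS) has since been studied in $\phi^4$ oscillators [3, 4], Duffing oscillators [5] and bosonic Josephson junctions [6], and is reviewed by Ghosh [7].

For two oscillators, MS can be quasiperiodic or chaotic. For larger rings, Wang et al. [3] observe that clusters form first (partial MS), and that complete MS arrives at larger coupling together with a positive Lyapunov exponent. The review [7, Sec. 4] reproduces this scenario for $N=3$ and $4$, and concludes that complete MS of $N\ge3$ nonlinear oscillators is accompanied by chaos. Here we show that, at strong coupling, the typical state is quasiperiodic and its synchronization pattern is decided by the divisibility of $N$ by four.

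The closest analytical work concerns small oscillations of lattices. Rink [8] and Henrici and Kappeler [9] show that the quartic normal form of the periodic Fermi–Pasta–Ulam chain is integrable. The grouping of modes and the integrals in Sec. 3.3, including the special role of the wave number $N/4$, go back to them. Christov [10] obtains the analogous normal form for a massive $\phi^4$ ring at unit coupling, subject to an unproved assertion about resonances for general $N$. He verifies the Kolmogorov–Arnold–Moser (KAM) condition for odd $N$ and for $N=2,4$. These papers do not treat MS. In our limit the centre of mass remains fully nonlinear, and we need no assumption on resonances or on $N$. We also borrow the principle that time averages inherit the symmetries of an invariant set [11].

The paper is arranged as follows. Sec. 2 states the main result. Sec. 3 derives its mechanism from an averaged Hamiltonian, and Sec. 4 shows that the tori of this Hamiltonian persist with their symmetry. Sec. 5 completes the proof. Sec. 6 examines the choice of initial condition, and Sec. 7 concludes.

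## 2. MS in a ring of oscillators

Let us consider $N\ge2$ identical oscillators with the Hamiltonian
$$
H=\sum_{j\in\mathbb Z/N\mathbb Z}\Big[\frac{p_j^2}{2}+V(q_j)+\frac K2(q_{j+1}-q_j)^2\Big],\tag{1}
$$
where $K>0$, $V$ is real analytic, and $V(q)\to+\infty$ as $|q|\to\infty$.

Oscillators $i$ and $j$ are in *MS* if $F(q_i,p_i)$ and $F(q_j,p_j)$ have equal infinite-time averages for every continuous $F$. They are in *strong MS* if the same holds for every continuous function of an oscillator's states at finitely many times $t+t_1,\dots,t+t_n$. MS is *complete* if it holds for all pairs. The average bare energy $E_j$ is the time average of $p_j^2/2+V(q_j)$, so $E_i\ne E_j$ excludes MS.

Away from its critical levels, the plane of a single oscillator $h=P^2/2+V(x)$ consists of annuli of closed orbits, with action-angle variables $(J,\varphi)$. Let $\mu(J)$ and $\nu(J)$ be the averages over $\varphi$ of $V''(x)$ and $V''''(x)$. We call $V$ *admissible* if, on each annulus, $\nu\not\equiv0$ and the functions $1$, $h'(J)$, $\mu(J)$ are linearly independent.

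Every confining polynomial of degree $2n\ge4$ with a single critical point is admissible, including $V=q^4/4$. Indeed, rescaling $x$ gives, as $h\to\infty$,
$$
h'\asymp h^{1/2-1/(2n)},\qquad \mu\asymp h^{1-1/n},\qquad \nu\asymp h^{1-2/n}.
$$

The double well $V=q^4/4-q^2/2$ is also admissible. Here $\nu=6$, and the same asymptotics handle the outer annulus. Inside a well, we need the independence of $1$, the period $T$, and $\oint x^2dt$. This holds because $T$ diverges at the separatrix, while $\oint x^2dt$ tends to $4$ there and to $\sqrt2\pi$ at the bottom.

When $4\mid N$, the standing wave $\cos(\pi j/2)$ has harmonic energy
$$
\mathcal E_e=\frac1N\Big[\Big(\sum_jp_j\cos\frac{\pi j}2\Big)^2+2K\Big(\sum_jq_j\cos\frac{\pi j}2\Big)^2\Big].
$$
We define $\mathcal E_o$ in the same way with the sine.

**Theorem 1.** *Fix $N\ge2$, an admissible $V$, and $E>N\min V$. Choose the initial condition uniformly in $\{H\le E\}$. On a set whose probability tends to one as $K\to\infty$, the following hold.*

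1. *The orbit is quasiperiodic with $N$ independent frequencies, and all its Lyapunov exponents vanish.*
2. *If $4\nmid N$, the ring is in complete strong MS.*
3. *If $4\mid N$, there are exactly two MS clusters, the even and the odd oscillators. Each is in strong MS. Their bare energies are different, and*
$$
E_0-E_1=\frac{\mathcal E_e(0)-\mathcal E_o(0)}{N}+o(1).\tag{2}
$$

*For $V=q^4/4$ and $4\mid N$, the gap has the limiting law*
$$
\operatorname{Prob}\big(|E_0-E_1|>uE/N\big)\longrightarrow(1-u)^{N-1/4},\qquad 0\le u\le1.\tag{3}
$$

The synchronization in parts 2 and 3 is exact at finite $K$. For $V=q^4/4$, scaling shows that only $K/\sqrt E$ matters. The theorem therefore also describes the low-energy limit of the $\phi^4$ ring at every fixed $K>0$.

## 3. Mechanism of MS at strong coupling

### 3.1 Slow and fast variables

Put $\delta=K^{-1/2}$, $\zeta=e^{2\pi i/N}$ and $\omega_k=2|\sin(\pi k/N)|$. With $k$ running over the nonzero residues modulo $N$, we write
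$$
q_j=x+\delta y_j,\qquad y_j=\sum_k(u_k\zeta^{jk}+\text{c.c.}),\qquad u_k=\frac{z_k}{\sqrt{2\omega_k}},
$$
$$
p_j=P+\sum_k\sqrt{\omega_k/2}\,(-iz_k\zeta^{jk}+\text{c.c.}).\tag{4}
$$
In the time $t/\delta$, the motion is generated by $\mathcal H=H/N$ with the bracket $\{\,,\}=\{\,,\}_z+\delta\{\,,\}_x$, where $\{z_k,\bar z_k\}_z=-i$ and $\{x,P\}_x=1$.

Let $H_0=\sum_k\omega_k|z_k|^2$ and $Y_n=N^{-1}\sum_jy_j^n$. Since $Y_1=0$,
$$
\mathcal H=h+H_0+\delta^2f_2+\delta^3f_3+\delta^4f_4+O(\delta^5),\qquad f_n=\frac{V^{(n)}(x)}{n!}Y_n.\tag{5}
$$
The shift $\sigma$ of the ring by one site fixes $(x,P)$ and sends $z_k$ to $\zeta^kz_k$. For $1\le m\le N/2$, we also define
$$
a_m=\sum_{k\in\{m,-m\}}|z_k|^2,\qquad R=\sum_k|u_k|^2=\sum_m\frac{a_m}{2\omega_m}.
$$

### 3.2 The averaged Hamiltonian

With $S_m=u_m\bar u_{-m}$, set
$$
w=-\sum_k|u_k|^4+8\sum_{1\le m<N/4}\operatorname{Re}(S_mS_{N/2-m})+2\operatorname{Re}S_{N/4}^2.\tag{6}
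$$
The second term is present only for even $N$, and the third only for $4\mid N$.

**Lemma 1.** *Take a compact set lying over one annulus and avoiding the zeros of $\mu$. On a fixed complex neighbourhood of this set there is a real analytic canonical map $\Theta=\mathrm{id}+O(\delta)$, commuting with $\sigma$, such that $\mathcal H\circ\Theta=Z+O(\delta^5)$, where*
$$
Z=h(J)+H_0+\delta^2\mu(J)R+\delta^4\big[\beta(J)R^2+\gamma(J)\ell+\tfrac14\nu(J)w\big].\tag{7}
$$
*Here $\beta,\gamma$ are analytic and $\ell$ is a linear combination of the $a_m$, all independent of $\delta$.*

*Proof.* We use time-one maps of Hamiltonian flows, as is usual for systems with fast oscillators [12]. Every generator below is real and $\sigma$-invariant. A monomial in $z,\bar z$ is called resonant if it commutes with $H_0$.

*Fast phases.* We have $f_2=V''(x)(R+\operatorname{Re}\sum_ku_ku_{-k})$. Its nonresonant part is removed by a generator $\delta^2\chi_2$, where $\chi_2$ is $V''(x)$ times a linear combination of the $\operatorname{Im}(u_ku_{-k})$. The terms of orders $\delta^3$ and $\delta^4$ become
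$$
f_3+\{h,\chi_2\}_x\qquad\text{and}\qquad f_4+\tfrac12\{f_2+V''R,\chi_2\}_z .
$$
Since $\{z_mz_{-m},\bar z_m\bar z_{-m}\}_z$ is a multiple of $a_m$, the resonant part of the last term has the form $V''(x)^2\ell$.

The term of order $\delta^3$ has no resonant part. Indeed, $u_ku_l\bar u_n$ occurs in $Y_3$ only for $n\equiv k+l$, and $\omega_{k+l}<\omega_k+\omega_l$. We remove this term by a generator $\delta^3\chi_3$, which adds only the nonresonant term $\{h,\chi_3\}_x$ at order $\delta^4$. After one more step the Hamiltonian is
$$
h+H_0+\delta^2V''R+\delta^4\big[(V'')^2\ell+\tfrac1{24}V''''\,Y\big]+O(\delta^5),
$$
where $Y$ is the resonant part of $Y_4$.

*Slow phase.* Choose $s(J,\varphi)$ with $\{h,s\}_x=\mu-V''$, and use the generator $\delta sR$. Its flow preserves every $a_m$, and moves $z$ by $O(\delta)$ and $(J,\varphi)$ by $O(\delta^2)$. It turns $h+\delta^2V''R$ into
$$
h+\delta^2\mu R+\delta^4F(J,\varphi)R^2+O(\delta^6)
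$$
for some analytic $F$, and changes the other terms by $O(\delta^5)$.

The term of order $\delta^4$ is now a combination of $R^2$, $\ell$ and $Y$, with coefficients depending on $(J,\varphi)$. A generator of the same form and of order $\delta^3$ commutes with $H_0$. Through its bracket with $h$, it replaces these coefficients by their $\varphi$-averages, with error $O(\delta^5)$.

*Accidental resonances.* The monomials of $Y$ that do not commute with $R$ are removed by a generator $\delta^2(\nu/\mu)\chi(z)$, where $\chi$ is a combination of those monomials. This generator commutes with $h+H_0$ and acts through its bracket with $\delta^2\mu R$. The error is $O(\delta^6)$.

For a remaining monomial, the signed sums of the four frequencies and of their reciprocals both vanish. The sign patterns $4:0$ and $3:1$ are then impossible. For the pattern $2:2$, the two pairs of frequencies have equal sums and equal products, and hence coincide. What remains is therefore the average of $Y_4$ over the flows of all the $a_m$.

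To compute it, put $\rho_m=|\sum_{k\in\{m,-m\}}u_k\zeta^{jk}|^2$. The average of $y_j^4$ over these flows is
$$
6\Big[2\Big(\sum_m\rho_m\Big)^2-\sum_m\rho_m^2\Big].
$$
For $m<N/2$ we have $\rho_m=|u_m|^2+|u_{-m}|^2+2\operatorname{Re}(S_m\zeta^{2mj})$. In the mean over $j$, the product $S_m\bar S_l$ survives only for $m=l$, and $S_mS_l$ only for $m+l=N/2$. The result is $6(2R^2+w)$, which gives Eq. 7. ∎

### 3.3 Tori of the averaged system and their symmetry

Equation 6 splits into independent blocks $w_b$ of three types.

**Singlets.** Every $k$ is a singlet for odd $N$, and $k=N/2$ is one for even $N$. Here $w_b=-|z_k|^4/(4\omega_k^2)$, with action $|z_k|^2$.

**Quartets.** For even $N$ and $m<N/4$, put $l=N/2-m$. Define $A,B,\xi,\eta$ by
$$
|z_{\pm m}|^2=A\pm\xi,\qquad |z_{\pm l}|^2=B\pm(\xi-\eta).
$$
With $\alpha_k=1/(2\omega_k)$,
$$
w_b=-2\alpha_m^2(A^2+\xi^2)-2\alpha_l^2\big(B^2+(\xi-\eta)^2\big)+8\operatorname{Re}(S_mS_l).\tag{8}
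$$
The functions $w_b,A,B,\eta$ commute and have compact joint level sets. They are independent almost everywhere, because $A,B,\eta$ are independent and commute with $\xi$, whereas $\{\xi,w_b\}_z\not\equiv0$.

By the theorems of Sard and Liouville–Arnold, almost every point lies on a regular torus with analytic action-angle variables nearby. Since $A,B,\eta$ generate periodic flows, their gradients with respect to the actions are constant rational vectors.

**The doublet.** For $4\mid N$, put $z_{e,o}=(z_{N/4}\pm z_{-N/4})/\sqrt2$. Then
$$
w_b=-\tfrac12|z_e|^2|z_o|^2,\tag{9}
$$
with actions $|z_e|^2$ and $|z_o|^2$. Equation 4 gives $\mathcal E_{e,o}=N\sqrt2\,|z_{e,o}|^2$.

Thus $Z$ is integrable. Up to a null set, phase space is covered by countably many action-angle *charts* $\mathcal B\times\mathbb T^N$, independent of $\delta$. Here $\mathcal B$ is a closed dyadic cube of actions $(J,I)$, of side at most one, on which $\mu\ne0$. For $4\mid N$ we also require $|z_e|\ne|z_o|$ on $\mathcal B$. In each chart, $H_0$, $R$ and $\ell$ are affine in $I$.

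We can now identify the mechanism. On a singlet, $\sigma$ is a rotation of the angle. On a quartet, it multiplies $(z_m,z_{-m},z_l,z_{-l})$ by $(\zeta^m,\zeta^{-m},-\zeta^{-m},-\zeta^m)$, which is a composition of the flows of $\eta$ and $B$. On the doublet, however, it sends $(z_e,z_o)$ to $(iz_o,iz_e)$, and so exchanges two actions. Its square is again a rotation of the angles. Hence, in every chart,
$$
\sigma\ \ (\text{if }4\nmid N)\quad\text{or}\quad\sigma^2\ \ (\text{if }4\mid N)\quad\text{is a constant translation of the angles.}\tag{10}
$$

### 3.4 Variation of the frequencies

To carry Eq. 10 over to the true system, we need the frequencies of $Z$ to vary sufficiently. Let $w''$ be the Hessian of $w$ in the actions $I$.

**Lemma 2.** *In no chart is there a constant vector $v\ne0$ with $w''v\equiv0$.*

*Proof.* The Hessian is block diagonal, and it is invertible on singlets and on the doublet. It remains to treat a quartet. Along the flow of $w_b$ we have $\dot\xi=\pm8\operatorname{Im}(S_mS_l)$. Hence $\dot\xi^2=\Pi(\xi)$, where
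$$
\begin{aligned}
\Pi(\xi)={}&64\alpha_m^2\alpha_l^2(A^2-\xi^2)\big(B^2-(\xi-\eta)^2\big)\\
&-\Big[w_b+2\alpha_m^2(A^2+\xi^2)+2\alpha_l^2\big(B^2+(\xi-\eta)^2\big)\Big]^2.
\end{aligned}\tag{11}
$$
The invariants of $\Pi=c_0\xi^4+c_1\xi^3+c_2\xi^2+c_3\xi+c_4$ are given by
$$
\begin{aligned}
12g_2&=12c_0c_4-3c_1c_3+c_2^2,\\
432g_3&=72c_0c_2c_4+9c_1c_2c_3-27c_0c_3^2-27c_1^2c_4-2c_2^3.
\end{aligned}
$$
We regard them as polynomials in $(w_b,A,B,\eta)\in\mathbb R^4$. Both vanish at the origin.

First we show that they have no common direction of translation invariance. Such directions form a linear subspace. It is preserved by separate sign changes of $A$, $B$ and $\eta$, because $g_2,g_3$ are even in each of these variables. If nonzero, the subspace therefore contains a coordinate axis, and $g_2=g_3=0$ on that axis. This is impossible away from the origin:

- On the $w_b$, $A$ and $B$ axes, $c_1=c_3=0$ and $c_2\ne0$, so $72c_2g_2-432g_3=8c_2^3\ne0$.
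- On the $\eta$ axis, $\Pi=64X_1^2X_2^2-4(X_1^2+X_2^2)^2$, with $X_1=\alpha_m\xi$ and $X_2=\alpha_l(\xi-\eta)$. This has the four distinct projective roots $X_1/X_2=\pm2\pm\sqrt3$, so $g_2^3-27g_3^2\ne0$.

In particular, the discriminant is a nonzero polynomial. We may thus restrict to an open set of tori on which it does not vanish and on which $\xi$ is nonconstant.

Let $\mathbf e$ be a primitive integer vector orthogonal to the gradients of $A,B,\eta$. Since $\xi$ commutes with these functions, it depends on the angles only through $\mathbf e\cdot\theta$. Independence gives $\mathbf e\cdot\nabla w_b\ne0$, so $\xi(t)$ is nonconstant and has the period
$$
T=2\pi/(\mathbf e\cdot\nabla w_b).
$$
A nonconstant solution of $\dot\xi^2=\Pi(\xi)$ is a Möbius function of a translate of the Weierstrass function $\wp(t;g_2,g_3)$ [13, §20.6]. Thus $T$ belongs to the period lattice of $\wp$.

Now suppose that $w_b''v\equiv0$ with $v\ne0$. Then $\nabla w_b$, and with it $T$, is constant on segments parallel to $v$. By symmetry of the Hessian, $v\cdot\nabla w_b$ is constant throughout the chart. The local diffeomorphism $I\mapsto(w_b,A,B,\eta)$ therefore maps these segments to segments of one fixed nonzero direction.

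Along such a segment, choose a continuous lattice basis $T_1,T_2$ with $T$ an integer multiple of $T_1$ and $\operatorname{Im}(T_2/T_1)>0$. Then $T_1$ is constant, so $g_2$ and $g_3$ are fixed nonzero multiples of the Eisenstein series of weights four and six at $T_2/T_1$. These two series are algebraically independent [14]. On the segment, however, $g_2,g_3$ are polynomials in one variable, and hence algebraically dependent.

By the identity theorem, $T_2/T_1$ must be constant, and so are $g_2,g_3$. The segments fill an open set, so their direction is a direction of translation invariance. This is a contradiction. ∎

The frequency vector of $Z$ is $\Omega=(\delta\,\partial_JZ,\partial_IZ)$. Its components lie in a finite-dimensional space $\mathcal V$ of analytic functions, which does not depend on $\delta$.

**Lemma 3.** *In each chart there is $c>0$ such that, for all small $\delta$ and all $\mathbf k\in\mathbb R^N$,*
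$$
m_{\mathbf k}:=\max_{\mathcal B}|\mathbf k\cdot\Omega|\ge c\,\delta^4|\mathbf k|.\tag{12}
$$

*Proof.* Otherwise there are unit vectors $\mathbf k=(k_0,\mathbf k')$ with $\mathbf k\cdot\Omega=o(\delta^4)$ along a sequence $\delta\to0$. The derivatives obey the same bound, since all norms on $\mathcal V$ are equivalent. With the constant $\varrho=\mathbf k'\cdot\nabla R$,
$$
\begin{aligned}
\mathbf k\cdot\Omega={}&k_0\delta\big(h'+\delta^2\mu'R+O(\delta^4)\big)+\mathbf k'\cdot\nabla H_0+\delta^2\mu\varrho\\
&+\delta^4\big(2\beta R\varrho+\gamma\,\mathbf k'\cdot\nabla\ell+\tfrac14\nu\,\mathbf k'\cdot\nabla w\big).
\end{aligned}
$$
Differentiating in $J$ gives
$$
k_0\delta\big(h''+O(\delta^2)\big)+\delta^2\varrho\,\mu'=O(\delta^4).
$$
By admissibility, $h''$ and $\mu'$ are linearly independent. Hence $k_0=O(\delta^3)$ and $\varrho=O(\delta^2)$. Differentiating in $I$ now gives $\nu\,w''\mathbf k'=o(1)$. Since $\nu\not\equiv0$, any limit point of $\mathbf k'$ is a unit vector that contradicts Lemma 2. ∎

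## 4. Persistence of quasiperiodic motion

Both the bracket and the bound in Eq. 12 degenerate as $\delta\to0$, so we give the KAM argument explicitly. It follows Arnold's scheme [15] with a nondegeneracy condition of Rüssmann's type [16]. In this section, $(I,\theta)$ denotes all $N$ actions and angles of a fixed chart, and constants do not depend on $\delta$.

**Proposition.** *For small $\delta$ there are a compact set $G\subset\mathcal B$ and a continuous map $\Phi$ on $G\times\mathbb T^N$ with the following properties.*

1. *As $\delta\to0$, we have $\operatorname{vol}(\mathcal B\setminus G)\to0$ and $\sup|\Phi-\mathrm{id}|\to0$. Moreover, $\operatorname{vol}\Phi(G\times\mathbb T^N)\ge\operatorname{vol}(G\times\mathbb T^N)$.*
2. *Each $\Phi(I,\cdot)$ is a $C^1$ Lagrangian embedding. It carries a linear flow with rationally independent frequencies to the flow of $\mathcal H\circ\Theta$.*
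3. *$\Phi$ commutes with every translation of the angles that preserves $\mathcal H\circ\Theta$.*

### 4.1 One averaging stage

For a cube $Q$, let $D_Q(r,s)$ be the set of complex $(I,\theta)$ with $\operatorname{dist}(I,Q)<r$ and $|\operatorname{Im}\theta|<s$. We need a simple form of the normal form lemma of [17].

**Lemma 4.** *For each integer $M\ge1$ there is $C=C(N,M)$ with the following property. Let $g(I)+f(I,\theta)$ be real analytic on $D_Q(2r,2s)$, where $r,s\le1$ and $|f|\le\epsilon$. Suppose that the frequency vector of $g$ satisfies $|\mathbf k\cdot\Omega_g|\ge\alpha$ there for all integer vectors with $0<|\mathbf k|\le L$, and that*
$$
\kappa:=Cs^{-2N-1}\Big(\frac{\epsilon}{\alpha r}+e^{-Ls/C}\Big)\le\frac12 .
$$
*Then there is an injective, real analytic canonical map $\Psi:D_Q(r,s)\to D_Q(2r,2s)$ with*
$$
|\Psi-\mathrm{id}|\le\kappa,\qquad (g+f)\circ\Psi=g_+(I)+f_+,\qquad |g_+-g|\le2\epsilon,\qquad |f_+|\le\kappa^M\epsilon.
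$$
*It commutes with the angle translations that preserve $f$.*

*Proof.* We make $M$ steps, each reducing the widths by $r/M$ and $s/M$. Before step $n=0,\dots,M-1$, the Hamiltonian is $g+g^{(n)}(I)+f^{(n)}$, with $|g^{(n)}|\le\epsilon\sum_{j<n}\kappa^j$ and $|f^{(n)}|\le\kappa^n\epsilon$. We use the flow $\phi^t$ of
$$
\chi=\sum_{0<|\mathbf k|\le L}\frac{\hat f^{(n)}_{\mathbf k}(I)}{i\,\mathbf k\cdot\Omega_g(I)}e^{i\mathbf k\cdot\theta},
$$
and add the mean of $f^{(n)}$ to $g^{(n)}$.

After a loss of $s/(3M)$, both $\alpha|\chi|$ and $|\{g,\chi\}|$ are at most $C's^{-N}\kappa^n\epsilon$. The Fourier tail $|\mathbf k|>L$ obeys this bound with the extra factor $e^{-Ls/C'}$. The weights in the bracket are at most one, so Cauchy's estimates show that, for large $C$, the flow moves $I$ and $\theta$ by at most $\kappa r/(3M)$ and $\kappa s/(3M)$.

The new remainder is the tail plus
$$
\int_0^1\big\{g^{(n)}+f^{(n)}+(1-t)\{g,\chi\},\ \chi\big\}\circ\phi^t\,dt.
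$$
The integral is at most $C''s^{-2N-1}\kappa^n\epsilon^2/(\alpha r)$. The new remainder is thus at most $\kappa^{n+1}\epsilon$. Finally, $\chi$ inherits the translation symmetries of $f^{(n)}$. ∎

### 4.2 Proof of the Proposition

*Resonant sets.* A nonzero function in $\mathcal V$ cannot vanish to infinite order. By compactness of $\mathcal B$ and of the unit sphere of $\mathcal V$, there are $d\ge1$ and $c,C>0$ such that all the functions $F=\mathbf k\cdot\Omega/m_{\mathbf k}$ satisfy
$$
\max_{|\mathbf j|\le d}|\partial^{\mathbf j}F|\ge c\ \text{ at every real point},\qquad \|F\|_{C^{d+1}}\le C.\tag{13}
$$
The upper bound also holds on a fixed complex neighbourhood of $\mathcal B$. On any cube of side at most one, Eq. 13 implies
$$
\operatorname{vol}\{|F|\le t\}\le C't^{1/d},\qquad 0<t<1.\tag{14}
$$
To see this, cut the cube into boundedly many cubes, on each of which either $F$ or one directional derivative of order $n\le d$ is bounded away from zero. Then use Fubini's theorem and Pyartli's lemma [18]: if $|F^{(n)}|\ge c$ on an interval, the set $\{|F|\le t\}$ has length at most $C_n(t/c)^{1/n}$.

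*Iteration.* Put $b=2d(2N+1)$ and $M=(d+4)b$. Let $r_0$ be the power of $1/2$ in $[\delta^{1/(2M)},2\delta^{1/(2M)})$, and fix a width of analyticity $s_0\le1$. Define
$$
r_{n+1}=r_n^b,\qquad s_n=2^{-n}s_0,\qquad \epsilon_n=\delta^4r_{n+1}^{d+4}.
$$
At stage $n$ we have a family of dyadic cubes $Q$ of side $r_n$. On $D_Q(r_n,s_n)$ the transformed Hamiltonian is $Z_Q(I)+f_Q$, with $|f_Q|\le\epsilon_n$. For $n\ge1$, $Z_Q$ differs by at most $2\epsilon_{n-1}$ from the function of the parent cube. At stage zero we take all such cubes in $\mathcal B$ and $Z_Q=Z$. This is allowed by Lemma 1, since $\epsilon_0\ge\delta^{9/2}$.

On the complex $r_n/2$-neighbourhood of $Q$, Cauchy's estimates give
$$
\|\Omega_Q-\Omega_{\rm parent}\|_{C^{d+1}}\le C\delta^4r_n^2.\tag{15}
$$
These changes sum to $o(\delta^4)$. By Eq. 12, the functions $F=\mathbf k\cdot\Omega_Q/m_{\mathbf k}$ therefore satisfy Eqs. 13 and 14, uniformly in $n$, $Q$ and $\mathbf k$.

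Cut each $Q$ into cubes of side $r_{n+1}$. Discard those that come within $r_n^2$ of $\partial Q$. Discard also those containing a point where $|F|\le r_{n+1}^{1/2}$ for some integer vector with $0<|\mathbf k|\le1/r_n$. On a cube of the second kind, $|F|\le2r_{n+1}^{1/2}$ throughout. There are $O(r_n^{-N})$ cubes $Q$ and $O(r_n^{-N})$ vectors $\mathbf k$, so the discarded volume is at most
$$
Cr_n+Cr_n^{-2N}r_{n+1}^{1/(2d)}=O(r_n).
$$

For each remaining cube, Lemma 4 applies with $r=r_{n+1}$, $s=s_{n+1}$, $L=1/r_n$ and $\alpha=c'\delta^4r_{n+1}^{1/2}$. Indeed, for small $\delta$ and every $n$,
$$
\kappa\le Cs_{n+1}^{-2N-1}\big(r_{n+1}^{7/2}+e^{-s_{n+1}/(Cr_n)}\big)\le r_{n+1}^3 .
$$
Since $\kappa^M\epsilon_n\le\epsilon_{n+1}$, the induction continues.

*The limit.* Let $G$ be the set of points retained at every stage. It is compact, and $\operatorname{vol}(\mathcal B\setminus G)=O(r_0)$. Each $I\in G$ lies in a unique nested sequence of cubes $Q_n$, at distance at least $r_n^2$ from $\partial Q_n$. Put $\Phi_n=\Psi_{Q_1}\circ\dots\circ\Psi_{Q_n}$.

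We have $|\Psi_{Q_n}-\mathrm{id}|\le r_n^3$, and hence $\|\Psi_{Q_n}-\mathrm{id}\|_{C^2}\le Cr_n$ on $D_{Q_n}(r_n/2,s_n/2)$. The compositions therefore have uniformly bounded first and second derivatives. It follows that $\Phi_n$ and $D\Phi_n$ converge uniformly on $G\times\mathbb T^N$, to limits within $O(r_1)$ of the identity. Let $\Phi=\lim\Phi_n$.

The partial composition $\Psi_{Q_i}\circ\dots\circ\Psi_{Q_n}$ moves a point by less than $r_i^2$, and so leaves it over the interior of $Q_i$. The same holds for $\Phi_n$ and $Q_0$. Looking at the first stage at which two points lie in different cubes, we see that $\Phi_n$ is injective on $G\times\mathbb T^N$. It thus preserves the volume of this set. Every neighbourhood of the compact set $\Phi(G\times\mathbb T^N)$ contains $\Phi_n(G\times\mathbb T^N)$ for large $n$. This proves part 1.

By Eq. 15, $\Omega_{Q_n}(I)$ converges to a vector $\Omega_\infty(I)$, and the vector field of $f_{Q_n}$ is $O(\epsilon_n/r_n)$. Passing to the limit shows that $\Phi(I,\theta+t\Omega_\infty)$ solves the equations of motion. The torus is Lagrangian because each $D\Phi_n$ is symplectic. For a fixed integer vector $\mathbf k\ne0$ and large $n$,
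$$
|\mathbf k\cdot\Omega_\infty|\ge\delta^4|\mathbf k|\big(c\,r_{n+1}^{1/2}-Cr_{n+1}^2\big)>0 .
$$
This proves part 2. Part 3 holds for each $\Psi_Q$, and hence for $\Phi$. ∎

## 5. Complete and partial MS

We now prove Theorem 1.

### 5.1 Absence of chaos

In the variables $(x,P,z)$, the set $\{H\le E\}$ stays bounded as $\delta\to0$, because $V$ is confining. By Eq. 5, its uniform distribution converges in total variation to that of
$$
\mathcal D=\{h+H_0\le E/N\}.
$$
Given $\varepsilon>0$, finitely many charts cover all of $\mathcal D$ except a set of volume $\varepsilon$. For each chart, the union of invariant tori $\Theta\circ\Phi(G\times\mathbb T^N)$ lies within distance $o(1)$ of the chart, and its volume is at least that of the chart minus $o(1)$. It therefore covers the chart up to volume $o(1)$. Letting $\varepsilon\to0$ sufficiently slowly with $\delta$, we find that the initial condition lies on such a torus with probability tending to one.

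Along the torus, the linearized flow preserves the tangent frame given by the angles. Since the torus is Lagrangian, it also preserves the symplectically dual frame of the normal bundle. The linearized flow is thus block triangular with identity diagonal blocks, and grows at most linearly in time. All Lyapunov exponents vanish.

### 5.2 Complete MS

Let $X(\theta)=\Theta\circ\Phi(I,\theta)$ be one of the tori, and let $4\nmid N$. By Eq. 10, Lemma 1 and the Proposition, there is a constant $\tau$ such that
$$
\sigma X(\theta)=X(\theta+\tau).\tag{16}
$$
The frequencies are independent, so time averages of continuous functions equal averages over $\theta$. The translation by $\tau$ preserves these averages and commutes with the flow. Oscillators $j$ and $j+1$ therefore have identical statistics at any finite set of times, which is complete strong MS.

### 5.3 Partial MS

For $4\mid N$, the same argument with $\sigma^2$ gives strong MS between $j$ and $j+2$. It remains to separate the two clusters.

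Up to $o(1)$, the energy $E_j$ is the average of $p_j^2/2+V(x)$ over a torus of $Z$. This average is invariant under the flows of the $a_m$, so by Eq. 4 it equals
$$
h+\frac12\sum_m\omega_m\Big\langle\Big|\sum_{k\in\{m,-m\}}z_k\zeta^{jk}\Big|^2\Big\rangle .
$$
In a quartet, the flow of $\eta$ rotates $z_m\bar z_{-m}$ and $z_l\bar z_{-l}$, so these cross terms average to zero. In the doublet, the squared modulus is $2|z_e|^2$ for even $j$ and $2|z_o|^2$ for odd $j$. Hence
$$
E_j=h+\tfrac12H_0+\tfrac12(-1)^j\Delta+o(1),\qquad \Delta=\sqrt2\big(|z_e|^2-|z_o|^2\big).\tag{17}
$$
On each chart, $\Delta$ is bounded away from zero, so $E_0\ne E_1$ for small $\delta$. Also, $\Delta$ differs by $o(1)$ from its value at the initial point, which gives Eq. 2.

Finally, let $V=q^4/4$ and $e=E/N$. The area of $\{h\le e\}$ is proportional to $e^{3/4}$, so the volume of $\{h+H_0\le e\}$ is proportional to $e^{N-1/4}$. Subtracting $ue$ from the mode energy $\sqrt2|z_e|^2$ preserves volume. It maps the part of $\mathcal D$ with $\Delta>ue$ onto the half of $\{h+H_0\le(1-u)e\}$ with $\Delta>0$. Adding the symmetric contribution of $\Delta<-ue$ gives Eq. 3. ∎

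## 6. Choice of initial condition

The ring computations in [7], which follow [3], start from $q_j(0)=0$ for all $j$. Such data are fixed by a time reversal. They exclude the state of Sec. 5.2, apart from degenerate cases, at every coupling strength.

**Theorem 2.** *Let $K>0$. Suppose that all $p_j(0)=0$, or that $V$ is even and all $q_j(0)=0$. If the orbit is quasiperiodic and in complete strong MS, then $q_{j+4}(t)=q_j(t)$ for all $j$ and $t$. For odd $N$, all oscillators must therefore have identical initial conditions.*

*Proof.* Write $q_j(t)=Q_j(\Omega t)$, where $Q_j$ is continuous on a torus $\mathbb T^n$ and $\Omega$ has rationally independent components. The distribution of $(q_j(t+t_i))_{i\le r}$ has as its support the whole range of $\theta\mapsto(Q_j(\theta+\Omega t_i))_{i\le r}$. Strong MS thus provides a point $\theta_r$ with
$$
Q_0(\theta_r+\Omega t_i)=Q_j(\Omega t_i),\qquad i\le r.
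$$
Let the $t_i$ enumerate the rationals, and let $\tau_j$ be a limit point of the $\theta_r$. By density, $Q_j(\theta)=Q_0(\theta+\tau_j)$. From now on, we take translations modulo the group of periods of $Q_0$.

By time reversal, the functions $q_j(t)$ are all even or all odd, and so are the $Q_j$. Hence
$$
Q_0(\theta+\tau_j)=\pm Q_0(-\theta+\tau_j)=Q_0(\theta-\tau_j),
$$
so that $2\tau_j=0$. The differences $d_j=\tau_{j+1}-\tau_j$ therefore satisfy $d_j=-d_j$.

By continuous dependence on initial data, the equations of motion hold on the whole torus. Translating the equation of oscillator $j$ by $-\tau_j$ gives
$$
K\big[Q_0(\theta+d_j)+Q_0(\theta+d_{j-1})\big]=(\Omega\cdot\partial_\theta)^2Q_0+V'(Q_0)+2KQ_0 .
$$
The right side does not depend on $j$. Comparing consecutive values of $j$ yields $d_{j+1}=d_{j-1}$. Consequently $\tau_{j+4}-\tau_j=2d_j+2d_{j+1}=0$. ∎

For the three-oscillator example of [3, 7], the initial momenta are distinct. Theorem 2 then shows that complete strong MS forces the motion to be non-quasiperiodic, whatever the value of $K$. This agrees with the transition observed there.

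## 7. Conclusion and discussions

We have determined the typical MS pattern of a strongly coupled ring of any fixed size. Complete MS does not require chaos: when $4\nmid N$, quasiperiodic complete MS occurs with probability tending to one.

Strong coupling does not guarantee complete MS either. When $4\mid N$, the two standing waves of wavelength four occupy disjoint sublattices and approximately keep their own energies for all time. The probability of complete MS then tends to zero. In particular, the complete MS reported for $N=4$ at finite coupling is not the typical large-coupling state.

Theorem 1 is asymptotic, and gives no numerical value for the coupling at which this regime begins. Theorem 2 concerns strong MS and imposes no restriction for $N=4$. Whether it extends to the equality of one-time distributions alone is a question we leave open.
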